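\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\sn}[1]{\lvert\!|\!|#1|\!|\!\rvert}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title[The complexity of bilinear polynomial averages]{The complexity of non-conventional\\ bilinear polynomial averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal characteristic factor of the averages
\[
\frac1N\sum_{n=1}^N f(T^{an}x)\,g\big(T^{bn}S_1^{P_1(n)}\cdots S_m^{P_m(n)}x\big),
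\]
where $T,S_1,\dots,S_m$ commute, $T$ is totally ergodic, $a,b$ are distinct non-zero integers, and the polynomials $P_i$ are divisible by $n^2$. No ergodicity is required of the $S_i$. The factor is the Abramov factor of $T$, of an order $s$ that is read off from the cumulants of a Bernoulli variable with parameter $b/a$. Every $s\ge1$ occurs, so averages of only two functions can have arbitrarily large Host--Kra complexity.

The same mechanism shows that the inverse theorem behind the pointwise ergodic theorem of Krause, Mirek and Tao has no version that is uniform over polynomials of degree $d$, even with the Gowers norm $U^d$ in place of major arcs. We also show that their theorem fails on $L^1\times L^q$ for every finite $q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-conventional polynomial ergodic averages}

By a \emph{system} we mean a standard probability space $(X,\mu)$ with finitely many commuting invertible measure-preserving transformations. Walsh \cite{W} proved that multiple ergodic averages of bounded functions along polynomial orbits converge in $L^2(X)$, even for nilpotent groups of transformations. The Furstenberg--Bergelson--Leibman conjecture \cite{BL} predicts that they converge almost everywhere.

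After Bourgain's work \cite{B1,B2}, Krause, Mirek and Tao \cite{KMT} proved the conjecture for
\begin{equation}\label{kmt}
A_N^{\mathrm n,P}(f,g)(x)\coloneqq\E_{n\in[N]}f(T^nx)\,g(T^{P(n)}x),\qquad P\in\Z[\mathrm n],\quad \deg P\ge2 .
\end{equation}
Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} extended this to commuting transformations and any number of polynomials of distinct degrees. Recent preprints treat one function and nilpotent groups of any step \cite{Song}, and linear iterates of a mixing transformation \cite{OAI}.

The proofs in \cite{KMT,KMPWW} depend on the fact that the averages have complexity zero: only periodic functions contribute to the limit. To go further one has to know which functions contribute to more general averages. The present paper answers this for the averages obtained by lifting \eqref{kmt}.

Write $P(n)=bn+c_2n^2+\dots+c_dn^d$, and replace $T^{c_2},\dots,T^{c_d}$ by arbitrary commuting transformations. A lifting of this kind is proposed in \cite[Question 8]{KMT} as a route to estimates that are uniform in the coefficients of $P$. In slightly greater generality, fix distinct non-zero integers $a,b$ and polynomials $P_1,\dots,P_m\in\mathrm n^2\Z[\mathrm n]$. For a system $(X,\mu,T,S_1,\dots,S_m)$ put
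\begin{equation}\label{avg}
R(n)\coloneqq T^{bn}S_1^{P_1(n)}\cdots S_m^{P_m(n)},\qquad
A_N(f,g)(x)\coloneqq\E_{n\in[N]}f(T^{an}x)\,g(R(n)x).
\end{equation}

\subsection{Characteristic factors}

A sub-$\sigma$-algebra $\mathcal Y$ is \emph{characteristic} for \eqref{avg} if $A_N(f,g)\to0$ in $L^2(X)$ for all $f,g\in L^\infty(X)$ with $\E(f|\mathcal Y)=0$ or $\E(g|\mathcal Y)=0$.

We write $\mathcal Z_s(T)$ for the Host--Kra factor of order $s$ \cite{HK}. The \emph{Abramov factor} $\mathcal A_s(T)\subset\mathcal Z_s(T)$ is generated by the unimodular functions $\phi$ with $\Delta^{s+1}\phi=1$, where $\Delta\phi\coloneqq T\phi\cdot\overline\phi$. For ergodic $T$, both $\mathcal A_1(T)$ and $\mathcal Z_1(T)$ equal the Kronecker factor.

The known results suggest that two functions should only see factors of low order. For two essentially distinct polynomial iterates of one totally ergodic transformation, the Kronecker factor is characteristic \cite{FrK,F1}. For $\E_{n\in[N]}T^{P(n)}f\cdot S^{Q(n)}g$ with $P,Q$ linearly independent and vanishing at zero, the rational Kronecker factors are characteristic \cite{FKu}. For general polynomial orbits of commuting transformations, some Host--Kra factor is characteristic if every non-trivial element of the group is ergodic \cite{J}.

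Without that hypothesis there are seminorm estimates, such as those of \cite{CFH,DFKS}. They involve the \emph{leading} coefficients of the iterates, about which we shall assume nothing.

\subsection{Main results}

Put $\lambda\coloneqq b/a$, and define polynomials $\kappa_r$ by
\begin{equation}\label{cum}
\log\big(1+\lambda(e^z-1)\big)=\sum_{r\ge1}\kappa_r(\lambda)\frac{z^r}{r!}.
\end{equation}
For $0\le\lambda\le1$ these are the cumulants of a Bernoulli variable of mean $\lambda$. Let $\mathcal V$ be the span of $P_1,\dots,P_m$ over $\Q$, and set
\begin{equation}\label{sdef}
s\coloneqq\max\{k\ge1:\ \kappa_r(\lambda)\,\mathrm n^r\in\mathcal V\text{ for all }2\le r\le k\}.
\end{equation}
By Lemma \ref{roots} below, $s\le2m+1$.

\begin{theorem}[Main theorem]\label{main}
Let $a,b,P_1,\dots,P_m$ be as above, and define $s$ by \eqref{sdef}.
\begin{itemize}
\item[(i)] (Upper bound) In every system in which $T$ is totally ergodic, $\mathcal A_s(T)$ is characteristic for the averages \eqref{avg}.
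\item[(ii)] (Lower bound) There is a system in which $T$ is totally ergodic, with unimodular functions $f,g,h$ orthogonal to $\mathcal Z_{s-1}(T)$, such that
\[
f(T^{an}x)\,g(R(n)x)=h(x)\qquad\text{for all }x\in X,\ n\in\Z .
\]
In particular $\mathcal Z_{s-1}(T)$ is not characteristic.
\end{itemize}
\end{theorem}

\begin{example}\label{ex}
Lemma \ref{roots} gives the following values of $s$.
\[
\begin{array}{l|l|c}
\text{iterate of }f&\text{iterate of }g&s\\\hline
T^n&T^{2n}S_1^{n^2}S_2^{n^3}\cdots S_m^{n^{m+1}}&m+1\\
T^{2n}&T^{n}S_1^{n^2}S_2^{n^4}\cdots S_m^{n^{2m}}&2m+1\\
T^{n}&T^{2n}S_1^{n^2}S_2^{n^4}\cdots S_m^{n^{2m}}&2\\
T^{n}&T^{2n}S_1^{n^2+n^3}&1
\end{array}
\]
\end{example}

Some comments are in order.
\begin{enumerate}
\item The first row shows that the complexity of bilinear polynomial averages is unbounded. The second shows that the bound $s\le2m+1$, which does not depend on the degrees, is attained.
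\item Since $\kappa_2(\lambda)=\lambda(1-\lambda)\neq0$, the Kronecker factor is characteristic in all the systems of part (i) exactly when $\mathrm n^2\notin\mathcal V$.
\item The conditions $b\ne0$ and $b\ne a$ are necessary, as one sees by taking every $S_i$ to be the identity.
\item The closest earlier result is that of Frantzikinakis \cite{F1} on the \emph{trilinear} averages along $n,2n,n^2$, whose characteristic factor is an affine factor of order two. The case $m=1$ of the first row is related to that pattern by merging the last two functions.
\item We do not prove new cases of the Furstenberg--Bergelson--Leibman conjecture. Theorem \ref{main} concerns the norm limit. It identifies the polynomial modulation symmetries that any proof of almost everywhere convergence for \eqref{avg} will have to accommodate.
\end{enumerate}

These symmetries are already present in \eqref{kmt} once the coefficients of $P$ are allowed to vary. Consider the shift $Tx=x+1$ on $\Z$. For fixed $P$, the minor arc estimate of \cite{KMT} comes from Peluse's inverse theorem \cite{Pel}. Roughly, if $A_N^{\mathrm n,P}(f,g)$ is large, then $f$ has large mean on a progression of length $\gtrsim_PN$ and spacing $O_P(1)$. The next result shows that no statement of this kind is uniform in $P$, even if the mean is replaced by the Gowers norm $U^d$.

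\begin{theorem}[No uniform inverse theorem]\label{uniform}
Let $d\ge2$ and let $p>d$ be prime. There are $P\in\Z[\mathrm n]$ of degree $d$ and unimodular functions $f,g$ on $\Z$ such that $|A_N^{\mathrm n,P}(f,g)(x)|=1$ for all $x$ and $N$, while
\[
\|f\|_{U^d(I)},\ \|g\|_{U^d(I)}\lesssim_d p^{-1/2^d}
\]
for every progression $I$ of length at least $p^2$ and spacing coprime to $p$.
\end{theorem}

Our last result concerns the endpoint $f\in L^1$, which is left open in \cite[Question 1]{KMT}. Although $f$ is sampled along a linear orbit, convergence fails there, and no power of a logarithm restores it.

\begin{theorem}[Divergence at the endpoint]\label{endpoint}
Let $P\in\Z[\mathrm n]$ have degree at least two and let $1\le q<\infty$. There are an ergodic system, a constant $c>0$, and non-negative functions $f,g$ with $g\in L^q(X)$ and
\[
\int_Xf\exp\Big(\frac{c\log(20+f)}{\log\log(20+f)}\Big)\,d\mu<\infty,
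\]
such that $A_N^{\mathrm n,P}(f,g)\to+\infty$ almost everywhere.
\end{theorem}

\subsection{Overview of proof}

If $e^{v}=1+\lambda(e^{u}-1)$, then $e^x,e^{x+u},e^{x+v}$ satisfy a linear relation with constant coefficients. Such a change of variables is a familiar source of degeneracy for real curves; compare the role of flat webs in \cite{Ch}. The curve in question is not polynomial. It becomes polynomial if $u=an\eps$ with $\eps$ nilpotent, and this gives Theorem \ref{main}(ii) and Theorem \ref{uniform}.

Most of the work goes into showing that there are no other obstructions. This takes three steps.

In Section \ref{reduce} we remove the monomials of $R(n)$ one at a time, starting from the top degree. Once the system has finite order along a direction, the motion in that direction can be eliminated by the Cauchy--Schwarz inequality. This is a variant of Frantzikinakis' removal of dual sequences \cite{F2}. The next coefficient then becomes the leading one, and the estimate of \cite{DFKS} applies to it. At the end we reach a nilsystem.

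In Section \ref{nil} we use the \emph{linear} term of the orbit to pass from a nilsystem to an affine system on a torus. The idea of reducing to affine systems comes from \cite{FrK,F1}.

In Section \ref{affine} we take logarithms on the torus, and the cumulants appear. Sections \ref{sharp} and \ref{end} contain the constructions.

\subsection{Open questions}

\begin{enumerate}
\item Do the averages \eqref{avg} converge almost everywhere?
\item Are the variational estimates of \cite{KMT} uniform in the coefficients of $P$? Theorem \ref{uniform} rules out a uniform minor arc estimate, but not the conclusion itself.
\item Is there an inverse theorem for \eqref{kmt} in terms of polynomial phases of degree $d$ that is uniform in $c_2,\dots,c_d$, for fixed $b\notin\{0,1\}$?
\end{enumerate}

\section{Notation}

\subsection{Basic conventions}

We write $[N]=\{1,\dots,N\}$, $\TT=\R/\Z$, $e(\theta)=e^{2\pi i\theta}$ and $Tf=f\circ T$. The symbol $\E_{n\in A}$ is the average over a finite set $A$, and $\mathcal C$ is complex conjugation. We write $A\lesssim B$ if $|A|\le CB$ for a constant $C$, whose dependence on parameters is shown by subscripts. A \emph{factor} of a system is a sub-$\sigma$-algebra invariant under all of its transformations.

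For a progression $I=\{x_0+qy:y\in[H]\}$, the quantity $\|f\|_{U^d(I)}^{2^d}$ is the average of
\[
\prod_{\omega\in\{0,1\}^d}\mathcal C^{|\omega|}f\big(x_0+q(y+\omega\cdot h)\big)
\]
over those $(y,h)\in\Z\times\Z^d$ for which every $y+\omega\cdot h$ lies in $[H]$.

\subsection{Box seminorms}

Let $(U^v)_{v\in\Z^d}$ be a measure-preserving action. For a subgroup $H$, let $\mathcal I_H$ be the $\sigma$-algebra of $H$-invariant sets. The box seminorms are defined by $\sn f_H=\|\E(f|\mathcal I_H)\|_{L^2}$ and
\[
\sn f_{H_1,\dots,H_k}^{2^k}=\lim\E_{v}\,\sn{\overline f\cdot U^vf}_{H_1,\dots,H_{k-1}}^{2^{k-1}},
\]
where $v$ is averaged along a F\o lner sequence in $H_k$. They are symmetric in $H_1,\dots,H_k$, and do not decrease when a subgroup is appended; see \cite{H,TZ}. We identify a transformation with the group that it generates. If $T$ is ergodic then $\sn f_T\le\sn f_H$ for every $H$, and hence
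\begin{equation}\label{swap}
\sn f_{T,H_2,\dots,H_k}\le\sn f_{H,H_2,\dots,H_k}.
\end{equation}

The Host--Kra factor $\mathcal Z_k(H)$ is characterized by the property that $\E(f|\mathcal Z_k(H))=0$ exactly when $\sn f_{H,\dots,H}=0$, with $k+1$ copies of $H$. It is invariant under every transformation commuting with $H$. We say that $X$ has \emph{order at most $k$ along $H$} if this seminorm is a norm on $L^\infty(X)$. This property passes to factors.

For a single transformation $U$, not necessarily ergodic, and $\phi\in L^\infty(X)$, the \emph{dual function} is
\begin{equation}\label{dual}
\mathcal D\phi\coloneqq\lim_{H\to\infty}\E_{h\in u+[H]^{k+1}}\prod_{\omega\in\{0,1\}^{k+1}\setminus\{0\}}\mathcal C^{|\omega|}U^{\omega\cdot h}\phi .
\end{equation}
By \cite{HK}, the limit exists in $L^2(X)$ uniformly in $u\in\Z^{k+1}$, is independent of $u$, and satisfies $\int\phi\,\mathcal D\phi\,d\mu=\sn\phi_{U,\dots,U}^{2^{k+1}}$. If $X$ has order at most $k$ along $U$, then no non-zero bounded function annihilates all dual functions. In that case their span is dense in $L^1(X)$.

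\subsection{Quoted results}

The first result is the seminorm estimate of Donoso, Ferr\'e Moragues, Koutsogiannis and Sun.

\begin{theorem}[\cite{DFKS}]\label{dfks}
Let $p_1,\dots,p_l\colon\Z^L\to\Z^d$ be polynomials, put $p_0=0$, and assume that $p_i-p_j$ is non-constant for $i\ne j$. Let $G_{ij}$ be the intersection of $\Z^d$ with the rational span of the coefficients of the monomials of top total degree in $p_i-p_j$. There is an integer $D$, depending only on $l,L,d$ and the degrees, with the following property.

For any $\Z^d$-action and bounded $f_1,\dots,f_l$, one has $\E_{w\in[N]^L}\prod_{j=1}^lU^{p_j(w)}f_j\to0$ in $L^2$, provided that for some $i\ge1$ the box seminorm of $f_i$ along the groups $G_{ij}$ \textup{(}$0\le j\le l$, $j\ne i$\textup{)}, each repeated $D$ times, vanishes.
\end{theorem}

\begin{theorem}[Structure theorem \cite{HK,Gr}]\label{structure}
An ergodic $\Z^d$-system of order at most $k$ along $\Z^d$ is an inverse limit of $k$-step $\Z^d$-nilsystems.
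\end{theorem}

\begin{theorem}[Leibman \cite{L}]\label{leibman}
Let $L$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma'$. A polynomial sequence in $L$ is equidistributed in $L/\Gamma'$ if and only if it is equidistributed in the torus $L/[L,L]\Gamma'$.
\end{theorem}

\section{Reducing to nilsystems: removing one direction at a time}\label{reduce}

By Walsh's theorem we may define
\[
\Lambda(f_0,f_1,f_2)\coloneqq\lim_{N\to\infty}\int_Xf_0\,A_N(f_1,f_2)\,d\mu .
\]
Say that a factor $\mathcal Y$ \emph{carries} $\Lambda$ if $\Lambda$ is unchanged when each $f_i$ is replaced by $\E(f_i|\mathcal Y)$. For this it suffices that $\Lambda$ vanish whenever $\E(f_0|\mathcal Y)=0$ or $\E(f_1|\mathcal Y)=0$. Indeed, once $f_0$ and $f_1$ are $\mathcal Y$-measurable, so is $f_0\cdot T^{an}f_1$, and the conditional expectation commutes with $R(n)$.

\begin{proposition}[Reduction to nilsystems]\label{tonil}
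If $T$ is ergodic, then $\Lambda$ is carried by a factor that is an inverse limit of nilsystems for the action of $T,S_1,\dots,S_m$.
\end{proposition}

Collecting powers of $n$, write
\[
R(n)=U_1^{bn}U_2^{n^2}\cdots U_d^{n^d},
\]
where $U_1=T$ and $U_2,\dots,U_d$ are products of powers of the $S_i$. These transformations define an action $(U^v)_{v\in\Z^d}$. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis of $\Z^d$.

\subsection{Split families}

Consider families $(K_w)_{w\in\Z^r}$ that are bounded in $L^\infty(X)$. Call such a family \emph{elementary} if $K_w=\prod_{\alpha=1}^rK_{\alpha,w}$, where each $(K_{\alpha,w})_w$ is a bounded family that does not depend on the coordinate $w_\alpha$. Call it \emph{split} if it can be approximated in $L^1(X)$, uniformly in $w$, by linear combinations of elementary families.

Split families form an algebra. To approximate a product, first approximate one factor, and then approximate the other to a precision that depends on the $L^\infty$ bound of the first approximant. A bounded family that is a uniform $L^1$ limit of split families is also split.

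\begin{lemma}[Polynomial orbits split]\label{split}
Let $J\subset[d]$, and suppose that $X$ has order at most $k$ along $U_j$ for each $j\in J$. Put $r\coloneqq kd^2+1$. Let $\pi(w)$ be a finite sum of terms $c\,w^\beta\mathbf e_j$, where $c\in\Z$, $j\in J$, and $w^\beta$ is a monomial of degree at most $d$ in $w\in\Z^r$. Then $(U^{\pi(w)}g)_w$ is split for every $g\in L^\infty(X)$.
\end{lemma}

\begin{proof}
We induct on the number of terms. If each $j\in J$ occurs in at most $k$ terms, then $\pi$ involves at most $kd^2<r$ variables, and the family is elementary.

Otherwise, for some $j\in J$, we can write
\[
\pi(w)=\pi_0(w)+\sum_{i=1}^{k+1}u_i(w)\mathbf e_j,
\]
where the $u_i(w)\mathbf e_j$ are $k+1$ of the terms and $\pi_0$ is the sum of the others. By density we may assume that $g=\mathcal D\phi$ is a dual function for $U_j$. Apply \eqref{dual} with $u=-(u_i(w))_{i}$. This shows that $U^{\pi(w)}g$ is the $L^1$ limit as $H\to\infty$, uniformly in $w$, of
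\[
\E_{h\in[H]^{k+1}}\prod_{\omega\ne0}U^{\pi_\omega(w)}\big(\mathcal C^{|\omega|}U_j^{\omega\cdot h}\phi\big),
\qquad \pi_\omega\coloneqq\pi_0+\sum_{i:\,\omega_i=0}u_i\mathbf e_j .
\]
As $\omega\neq0$, each $\pi_\omega$ has fewer terms than $\pi$. Thus every factor is split by the induction hypothesis, and the claim follows.
\end{proof}

\subsection{The inductive step}

\begin{lemma}[Gaining one direction]\label{step}
Let $T$ be ergodic and let $1\le t\le d$. Suppose that $X$ has finite order along each of $U_{t+1},\dots,U_d$. Then $\mathcal Z_{k'}(U_t)$ carries $\Lambda$ for some $k'$.
\end{lemma}

\begin{proof}
Let $k$ bound the orders along $U_{t+1},\dots,U_d$, and put $r\coloneqq kd^2+1$. Set
\[
q(n)\coloneqq bn\,\mathbf e_1+\sum_{2\le j\le t}n^j\mathbf e_j,\qquad \pi(n)\coloneqq\sum_{t<j\le d}n^j\mathbf e_j .
\]
Suppose that $\Lambda(f_0,f_1,f_2)\neq0$. Composing with $U^{-q(n)}$, we see that $\Lambda(f_0,f_1,f_2)$ is the Ces\`aro limit of
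\[
c(n)\coloneqq\int_XM(n)\cdot U^{\pi(n)}f_2\,d\mu,\qquad M(n)\coloneqq U^{-q(n)}f_0\cdot U^{an\mathbf e_1-q(n)}f_1 .
\]
The law of $w_1+\dots+w_r$, for $w$ uniform in $[N]^r$, is supported on $[rN]$, and its mass function has variation $O(1/N)$. By summation by parts, $\E_{w\in[N]^r}c(w_1+\dots+w_r)$ has the same non-zero limit.

By Lemma \ref{split}, the family $U^{\pi(w_1+\dots+w_r)}f_2$ is split. Hence there is an elementary family with
\[
\limsup_{N\to\infty}\Big|\E_{w\in[N]^r}\int_XM(w_1+\dots+w_r)\prod_{\alpha=1}^rK_{\alpha,w}\,d\mu\Big|>0 .
\]
We apply the Cauchy--Schwarz inequality $r$ times, doubling $w_\alpha$ to remove $K_{\alpha,w}$. This gives
\begin{equation}\label{cube}
\limsup_{N\to\infty}\ \E_{w^0,w^1\in[N]^r}\int_X\prod_{\omega\in\{0,1\}^r}\mathcal C^{|\omega|}M(L_\omega)\,d\mu>0,
\qquad L_\omega\coloneqq\sum_{\alpha=1}^rw_\alpha^{\omega_\alpha}.
\end{equation}
The average in \eqref{cube} involves only $f_0$, $f_1$ and their conjugates. The iterates are
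\[
p_{i,\omega}\coloneqq iaL_\omega\mathbf e_1-q(L_\omega),\qquad i\in\{0,1\},\quad\omega\in\{0,1\}^r .
\]

We now compute the groups in Theorem \ref{dfks}. Suppose first that $t\ge2$. Each $p_{i,\omega}$, and each difference $p_{i,\omega}-p_{i',\omega'}$ with $\omega\ne\omega'$, has degree $t$ and top coefficients in $\Z\mathbf e_t$. The remaining differences are $\pm aL_\omega\mathbf e_1$. Suppose next that $t=1$. Then $p_{i,\omega}=(ia-b)L_\omega\mathbf e_1$. These linear forms are non-zero and distinct, because $a$, $b$ and $a-b$ are non-zero.

In both cases Theorem \ref{dfks} applies, and each group is $\Z\mathbf e_1$ or $\Z\mathbf e_t$. By \eqref{cube}, each of $f_0$ and $f_1$ has a non-zero box seminorm along a list of $k'+1$ such groups, where $k'$ depends only on $r$ and $d$. Using symmetry and \eqref{swap}, we replace every occurrence of $\Z\mathbf e_1$ by $\Z\mathbf e_t$. It follows that $\E(f_i|\mathcal Z_{k'}(U_t))\neq0$ for $i=0,1$, as required.
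\end{proof}

\begin{proof}[Proof of Proposition \ref{tonil}]
Apply Lemma \ref{step} for $t=d,d-1,\dots,1$, each time replacing the system by the factor obtained. The hypothesis is vacuous for $t=d$, and finite order along the earlier directions is inherited by factors. We arrive at a factor that carries $\Lambda$ and has finite order along $T$. By \eqref{swap} it has finite order along the whole $\Z^{m+1}$-action generated by $T,S_1,\dots,S_m$. Now apply Theorem \ref{structure}.
\end{proof}

\section{Reducing to affine systems: exploiting the linear term}\label{nil}

In this section $X$ is a nilsystem on which $T$ is totally ergodic. Then $X$ is connected. Passing to the universal cover of the identity component of the acting Lie group, we write $X=G/\Gamma$ with $G$ connected, simply connected and nilpotent. Each of $T,S_1,\dots,S_m$ lifts to a map $x\mapsto c\,\sigma(x)$ of $G$, where $c\in G$ and $\sigma$ is a unipotent automorphism preserving $\Gamma$.

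These maps descend to commuting unipotent affine maps of the torus $W\coloneqq G/[G,G]\Gamma$. We write $\tilde f\coloneqq\E(f|W)$.

\begin{proposition}[Reduction to the torus]\label{totorus}
For $f,g\in L^\infty(X)$, the averages $A_N(f,g)$ and $A_N(\tilde f,\tilde g)$ have the same limit in $L^2(X)$.
\end{proposition}

The lattice $\Gamma$ defines a rational structure on the Lie algebra $\g$. The word ``polynomial'' will refer to exponential coordinates.

Let $\tau(x)=c\,\sigma(x)$ be the lift of $T$. It lies on a one-parameter subgroup of the nilpotent group $G\rtimes_\sigma\R$. It is therefore the time-one map of a flow $\tau^t(x)=c_t\sigma^t(x)$ that is polynomial in $(t,x)$. In the same way the lifts of the $S_i$ give polynomial flows $\tau_i^t$. We do not need these flows to commute. Define the polynomial map
\[
V\colon G\to\g,\qquad V(x)\coloneqq\frac{d}{dt}\Big|_{t=0}x^{-1}\tau^t(x).
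\]

\begin{lemma}[The velocity is irrational]\label{velocity}
For almost every $x\in G$, one has $\ell(V(x))\notin\Q$ for every non-zero rational linear functional $\ell$ on $\g$.
\end{lemma}

\begin{proof}
Suppose not. By countability, some non-zero rational $\ell$ has $\ell(V(x))$ equal to a fixed rational number on a set of positive measure. Since $V$ is polynomial, this holds on all of $G$.

We first arrange that $\ell$ vanishes on $[\g,\g]$. Let $\delta\coloneqq\log(d\sigma)$, which is a rational linear map of $\g$. From $\tau^t(xy)=\tau^t(x)\sigma^t(y)$ we obtain
\[
V(xy)=\operatorname{Ad}(y^{-1})V(x)+\frac d{dt}\Big|_{t=0}y^{-1}\sigma^t(y).
\]
Put $y=\exp(uY)$, apply $\ell$, and differentiate at $u=0$. The result is
\begin{equation}\label{diff}
\ell([V(x),Y])=-\ell(\delta Y)\qquad\text{for all }x\in G,\ Y\in\g .
\end{equation}
Let $\g=\g_1\supset\g_2\supset\cdots$ be the lower central series, and let $j$ be maximal with $\ell(\g_j)\ne0$. If $j\ge2$, choose a rational $Y\in\g_{j-1}$ for which $\ell'\coloneqq\ell([\,\cdot\,,Y])$ is non-zero. Then $\ell'$ is rational and vanishes on $\g_2$. By \eqref{diff}, $\ell'\circ V$ is a rational constant, so we may replace $\ell$ by $\ell'$.

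Now $\eta\coloneqq\ell\circ\log$ is a non-trivial homomorphism from $G$ to $\R$. The derivative of $t\mapsto\eta(\tau^tx)$ is $\ell(V(\tau^tx))$, which is a rational constant $\rho$. Choose an integer $K\ge1$ with $K\rho\in\Z$ and $K\eta(\Gamma)\subset\Z$. Then $e(K\eta)$ is a non-constant $T$-invariant continuous function on $X$. This contradicts ergodicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{totorus}]
By approximation we may assume that $f,g$ are continuous. Fix $x$ as in Lemma \ref{velocity}, and define a polynomial map $F\colon\R\to G^2$ by
\[
F(t)\coloneqq\big(x^{-1}\tau^{at}(x),\ x^{-1}\tau^{bt}\tau_1^{P_1(t)}\cdots\tau_m^{P_m(t)}(x)\big).
\]
The orbit $(T^{an}x\Gamma,R(n)x\Gamma)$ equals $(x,x)F(n)\Gamma^2$. Since each $P_i$ is divisible by $\mathrm n^2$,
\begin{equation}\label{tangent}
F(0)=1,\qquad F'(0)=(aV(x),bV(x)).
\end{equation}

We use a qualitative form of the factorization argument of \cite{L,GT}. Consider factorizations $F=F_1\gamma$ into polynomial maps with $F_1(0)=\gamma(0)=1$. We require that $\log\gamma$ have rational coefficients, and that $F_1$ take values in a connected rational subgroup $L$ of $G^2$. Choose one with $\dim L$ minimal, and let $\mathfrak l$ be the Lie algebra of $L$.

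We claim that $\eta\circ F_1\notin\Q[t]$ for every non-trivial rational homomorphism $\eta\colon L\to\R$. If this failed, we could take a rational $Y\in\mathfrak l$ with $\eta(\exp Y)=1$ and put $\gamma_1(t)\coloneqq\exp(\eta(F_1(t))Y)$. Then $F=(F_1\gamma_1^{-1})(\gamma_1\gamma)$ would be a factorization with $\ker\eta$ in place of $L$, contradicting minimality.

The sequence $\gamma(n)\Gamma^2$ is periodic, say with period $q$; see \cite[Appendix A]{GT}. For $0\le i<q$, the stabilizer of $\gamma(i)\Gamma^2$ in $L$ is a lattice commensurable with $L\cap\Gamma^2$. By the claim, each polynomial $k\mapsto\eta(F_1(qk+i))$ has an irrational non-constant coefficient. Weyl's theorem and Theorem \ref{leibman} then show that $F(qk+i)\Gamma^2$ is equidistributed in the $L$-orbit of $\gamma(i)\Gamma^2$. Hence $F(n)\Gamma^2$ has an $L$-invariant limiting distribution.

It remains to see that $L$ is large. Let $(\ell_1,\ell_2)$ be a rational functional on $\g^2$ that vanishes on $\mathfrak l$. We have $F'(0)=F_1'(0)+\gamma'(0)$, with $F_1'(0)\in\mathfrak l$ and $\gamma'(0)$ rational. So \eqref{tangent} gives $(a\ell_1+b\ell_2)(V(x))\in\Q$, and Lemma \ref{velocity} forces $a\ell_1+b\ell_2=0$. As $\mathfrak l$ is rational, it follows that $(aY,bY)\in\mathfrak l$ for every $Y\in\g$.

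Therefore, for $Z=[Y,Y']$, both $(aZ,bZ)$ and $(a^2Z,b^2Z)$ belong to $\mathfrak l$. Since $ab(a-b)\ne0$, we conclude that $L\supset[G,G]^2$.

This subgroup is normal in $G^2$, so the limiting distribution of $(x,x)F(n)\Gamma^2$ is invariant under it too. Its orbits are the fibers of $X^2\to W^2$, and each fiber has a unique invariant probability measure. Thus $f\otimes g$ and the continuous function $\tilde f\otimes\tilde g$ have the same integral against the limiting distribution. This holds for almost every $x$, and bounded convergence completes the proof.
\end{proof}

\section{Affine systems: computing the order}\label{affine}

We begin with the facts about cumulants that were used in the introduction.

\begin{lemma}[Zeros of the cumulants]\label{roots}
Let $\lambda\in\R\setminus\{0,1\}$.
\begin{itemize}
\item[(i)] No two consecutive terms of $\kappa_2(\lambda),\kappa_3(\lambda),\dots$ vanish, and $\kappa_2(\lambda)\ne0$. Consequently $s\le2m+1$.
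\item[(ii)] If $\lambda\notin[0,1]$, then no $\kappa_r(\lambda)$ vanishes.
\item[(iii)] For $r\ge2$, one has $\kappa_r(1/2)=0$ exactly when $r$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
The left-hand side $K$ of \eqref{cum} satisfies $\partial_zK=\lambda+\lambda(1-\lambda)\partial_\lambda K$. Hence
\[
\kappa_1=\lambda,\qquad \kappa_{r+1}=\lambda(1-\lambda)\kappa_r'.
\]
So $\kappa_r\in\Z[\lambda]$ has degree $r$. By Rolle's theorem and induction, it has $r$ simple roots in $[0,1]$. This proves (ii) and the first sentence of (i).

At least $m+1$ of the numbers $\kappa_2(\lambda),\dots,\kappa_{2m+2}(\lambda)$ are therefore non-zero. Since $\dim\mathcal V\le m$, we get $s\le2m+1$. For (iii), use (i) and the fact that $K=z/2+\log\cosh(z/2)$ when $\lambda=1/2$.
\end{proof}

\begin{proposition}[Characters with a non-zero limit]\label{chars}
Let $T,S_1,\dots,S_m$ be commuting unipotent affine maps of $\TT^D$, with $T$ totally ergodic. Let $f,g$ be characters of $\TT^D$ such that $A_N(f,g)$ does not tend to zero in $L^2$. Then $\Delta^{s+1}f=\Delta^{s+1}g=1$.
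\end{proposition}

\begin{proof}
By unipotence,
\[
f(T^{an}x)\,g(R(n)x)=e\big(k(n)\cdot x+\theta(n)\big)
\]
for polynomials $k\colon\Z\to\Z^D$ and $\theta\colon\Z\to\R$. If $k$ is non-constant, it takes each value a bounded number of times, and the averages tend to zero by orthogonality. So $k$ is constant. By Weyl's theorem, the non-constant coefficients of $\theta$ are rational.

Let $M\coloneqq\Q^D\oplus(\R/\Q)$ be the $\Q$-vector space of affine forms $k\cdot x+c$ with rational $k$, taken modulo rational constants. The maps $T,S_i$ act on $M$ by composition, as commuting unipotent operators. Put
\[
\eps\coloneqq\log T,\qquad\xi_i\coloneqq\log S_i .
\]
Let $\varphi,\psi\in M$ be the phases of $f,g$. The previous paragraph says that
\begin{equation}\label{relation}
(e^{an\eps}-1)\varphi+\big(e^{bn\eps+\sum_iP_i(n)\xi_i}-1\big)\psi=0
\end{equation}
for all $n\in\Z$, and hence as an identity of polynomials in $n$.

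The coefficient of $n$ gives $\eps\varphi=-\lambda\eps\psi$. As $e^{an\eps}-1$ is a multiple of $\eps$, we may substitute this in \eqref{relation}. We find that
\[
e^{bn\eps+\sum_iP_i(n)\xi_i}=1+\lambda(e^{an\eps}-1)
\]
modulo the annihilator of $\psi$ in the commutative ring $\Q[\eps,\xi_1,\dots,\xi_m]$. Taking logarithms and using \eqref{cum},
\begin{equation}\label{logs}
\sum_{i=1}^mP_i(n)\,\xi_i\psi=\sum_{r\ge2}\frac{\kappa_r(\lambda)a^r}{r!}\,n^r\eps^r\psi .
\end{equation}

By \eqref{sdef}, there is a linear functional on $\Q[\mathrm n]$ that vanishes on $\mathcal V$ but not on $\kappa_{s+1}(\lambda)\mathrm n^{s+1}$. Apply it to \eqref{logs}. The left-hand side and the terms with $r\le s$ disappear. What remains has the form
\[
(c_0+c_1\eps+\cdots)\,\eps^{s+1}\psi=0,\qquad c_0\ne0 .
\]
Since $\eps$ is nilpotent, $\eps^{s+1}\psi=0$, and then also $\eps^{s+1}\varphi=0$.

It follows that $(T-1)^{s+1}$ annihilates $\varphi$ and $\psi$ in $M$. In other words, $\Delta^{s+1}f$ and $\Delta^{s+1}g$ are constant roots of unity. They are eigenvalues of $T$, with eigenfunctions $\Delta^sf$ and $\Delta^sg$. By total ergodicity they equal $1$.
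\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that $f$ or $g$ is orthogonal to $\mathcal A_s(T)$. It suffices to show that $\Lambda(f_0,f,g)=0$ for every bounded $f_0$. By Proposition \ref{tonil} and the continuity of $\Lambda$ in the $L^3$ norms, it is enough to do so after projecting all three functions to an arbitrary nilsystem factor.

Let $W$ be the torus associated with that factor. By Proposition \ref{totorus} we may replace $f,g$ by $\E(f|W),\E(g|W)$. The characters $\chi$ of $W$ with $\Delta^{s+1}\chi=1$ pull back to $\mathcal A_s(T)$-measurable functions on $X$. Hence one of $\E(f|W),\E(g|W)$ is orthogonal to all of them.

Now expand both functions in Fourier series and apply Proposition \ref{chars}. The expansion is justified by the bound $\|A_N(f,g)\|_{L^1}\le\|f\|_{L^2}\|g\|_{L^2}$, and it shows that the limit is zero.
\end{proof}

\section{Lower bounds: exponentiating a nilpotent variable}\label{sharp}

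\subsection{Proof of Theorem \ref{main}(ii)}

We work in $\Q[\eps]/(\eps^{s+1})$, where $\eps$ is now a formal variable. By \eqref{sdef} there are rational numbers $c_{ri}$ with
\[
\frac{\kappa_r(\lambda)(an)^r}{r!}=\sum_{i=1}^mc_{ri}P_i(n),\qquad2\le r\le s .
\]
For a positive integer $K$, put
\[
\mathbf t\coloneqq\exp(K\eps),\qquad\mathbf s_i\coloneqq\exp\Big(\sum_{r=2}^sc_{ri}(K\eps)^r\Big).
\]
Choose $K$ so that these elements have integer coefficients. They are then units of $\Z[\eps]/(\eps^{s+1})$ with constant term $1$. Substitute $z=anK\eps$ in \eqref{cum}, exponentiate, and multiply by $a$. This gives
\begin{equation}\label{three}
a\,\mathbf t^{bn}\mathbf s_1^{P_1(n)}\cdots\mathbf s_m^{P_m(n)}=(a-b)+b\,\mathbf t^{an}\qquad\text{for all }n\in\Z .
\end{equation}

Fix an irrational $\alpha\in\TT$, and let
\[
X\coloneqq\{\alpha+x_1\eps+\dots+x_s\eps^s:\ x_1,\dots,x_s\in\TT\}\cong\TT^s,
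\]
with Haar measure. Let $T$ and $S_i$ be multiplication by $\mathbf t$ and $\mathbf s_i$ modulo $\eps^{s+1}$. These are commuting unipotent affine maps. Define
\[
f(x)\coloneqq e(-bx_s),\qquad g(x)\coloneqq e(ax_s),\qquad h(x)\coloneqq e((a-b)x_s).
\]
Multiplying \eqref{three} by $x$ and reading off the coefficient of $\eps^s$, we get $f(T^{an}x)g(R(n)x)=h(x)$.

Next we check that $T$ is totally ergodic. Consider a non-trivial character $e(k_1x_1+\dots+k_jx_j)$ with $k_j\ne0$. If $j\ge2$, composition with $T^n$ replaces $k_{j-1}$ by $k_{j-1}+nKk_j$, so the frequency has an infinite orbit under every non-zero power of $T$. If $j=1$, the character is an eigenfunction whose eigenvalue $e(Kk_1\alpha)$ is not a root of unity. By Fourier expansion, no non-zero power of $T$ has a non-constant invariant function in $L^2$.

Finally, we have
\[
\prod_{i=1}^{s-1}(\mathbf t^{n_i}-1)\equiv K^{s-1}n_1\cdots n_{s-1}\,\eps^{s-1}\pmod{\eps^s}.
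\]
Thus, for a non-zero integer $k$, the multiplicative derivative of $e(kx_s)$ along $T^{n_1},\dots,T^{n_{s-1}}$ is a constant multiple of $e(kK^{s-1}n_1\cdots n_{s-1}x_1)$. It has mean zero unless some $n_i$ vanishes. So the seminorm of $e(kx_s)$ along $s$ copies of $T$ is zero, and $f,g,h$ are orthogonal to $\mathcal Z_{s-1}(T)$. \qed

\subsection{Proof of Theorem \ref{uniform}}

This time the nilpotent element is $p\in\Z/p^{d+1}\Z$. As $p>d$, the truncated exponential $E(z)\coloneqq\sum_{r=0}^dz^r/r!$ is a homomorphism from $p\Z/p^{d+1}\Z$ to the units of $\Z/p^{d+1}\Z$.

Choose non-zero integers $c_r\equiv\kappa_r(2)/r!\pmod{p^{d+1}}$, and put
\[
P(n)\coloneqq2n+\sum_{r=2}^dc_rp^{r-1}n^r .
\]
Taking $\lambda=2$ and $z=pn$ in the exponentiated form of \eqref{cum}, we get
\[
E(pP(n))\equiv2E(pn)-1\pmod{p^{d+1}}.
\]
Let $g(x)\coloneqq e(E(px)/p^{d+1})$ and $f\coloneqq\overline g^{\,2}$. Then
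\[
f(x+n)\,g(x+P(n))=\overline{g(x)}\qquad\text{for all }x,n\in\Z,
\]
which proves the first assertion.

Let $I$ have length $H\ge p^2$ and spacing $q$ coprime to $p$. Since
\[
E(px)\prod_{i=1}^d\big(E(pqh_i)-1\big)\equiv p^dq^dh_1\cdots h_d\pmod{p^{d+1}},
\]
the product in the definition of the $U^d(I)$ norm of $f$ or $g$ equals $e(ch_1\cdots h_d/p)$, for some $c$ coprime to $p$.

There are $\gtrsim_dH^{d+1}$ admissible pairs $(y,h)$. For fixed $y,h_1,\dots,h_{d-1}$, the admissible values of $h_d$ form an interval. The sum over this interval is $O(p)$ unless $p$ divides $h_1\cdots h_{d-1}$, which happens for $O_d(H^d/p)$ choices. Hence the $2^d$-th power of each norm is $O_d(p/H+1/p)=O_d(1/p)$. \qed

\section{Divergence at the $L^1$ endpoint}\label{end}

We now prove Theorem \ref{endpoint}. Let $d\coloneqq\deg P$ and $Q(\mathrm n)\coloneqq P(\mathrm n)-\mathrm n$. Let $p_1<p_2<\cdots$ be the primes congruent to $1$ modulo $d$ that do not divide the leading coefficient of $Q$.

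For such a prime $p$, the polynomial $Q^{(p-1)/d}$ has degree $p-1$, so its sum over $\Z/p\Z$ is non-zero. The corresponding sum of $y^{(p-1)/d}$ vanishes, and therefore $Q$ does not permute $\Z/p\Z$. A theorem of Wan \cite{Wan} says that a polynomial of degree $d$ that does not permute $\Z/p\Z$ takes at most $p-(p-1)/d$ values. Thus the set $B_p$ of values of $Q$ modulo $p$ has density at most $\theta\coloneqq1-\frac1{2d}$.

Let $X\coloneqq\prod_i\Z/p_i\Z$ with Haar measure, and let $T$ be the ergodic rotation by $(1,1,\dots)$. Put $M_k\coloneqq p_1\cdots p_k$ and $\rho\coloneqq\theta^{-1/(4q)}>1$, and define
\[
F_k(x)\coloneqq M_k\,\mathbf 1_{x_1=\dots=x_k=0},\qquad
G_k(x)\coloneqq\rho^{4k}\,\mathbf 1_{x_i\in B_{p_i}\text{ for all }i\le k}.
\]
Then $\|F_k\|_{L^1}=1$ and $\|G_k\|_{L^q}\le1$. If $x_i+n\equiv0\pmod{p_i}$, then $x_i+P(n)\equiv Q(n)$ lies in $B_{p_i}$. Consequently
\[
\lim_{N\to\infty}A_N^{\mathrm n,P}(F_k,G_k)(x)=\rho^{4k}\qquad\text{for every }x\in X .
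\]

Set $f\coloneqq\sum_{k\ge1}\rho^{-2k}F_k$ and $g\coloneqq\sum_{k\ge1}\rho^{-k}G_k\in L^q(X)$. By positivity, $\liminf_NA_N^{\mathrm n,P}(f,g)\ge\rho^k$ for every $k$. So the averages tend to $+\infty$.

It remains to check the integrability of $f$. Let $X_k$ be the set of $x$ with $x_1=\dots=x_k=0$ and $x_{k+1}\ne0$. These sets, for $k\ge1$, cover the support of $f$ up to a null set, and $\mu(X_k)\le1/M_k$. Since $p_i\ge3>2\rho^2$, we have $f\le2\rho^{-2k}M_k$ on $X_k$.

The prime number theorem in arithmetic progressions gives $\log M_k\lesssim_Pk\log(2k)$. Hence $\log(20+f)/\log\log(20+f)\le C_Pk$ on $X_k$. The integral in Theorem \ref{endpoint} is therefore at most $2\sum_k\rho^{-2k}e^{cC_Pk}$, which is finite for small $c>0$. \qed

\begin{thebibliography}{99}

\bibitem{BL} V. Bergelson, A. Leibman, \emph{A nilpotent Roth theorem}, Invent. Math. 147 (2002).

\bibitem{B1} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989).

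\bibitem{B2} J. Bourgain, \emph{Double recurrence and almost sure convergence}, J. Reine Angew. Math. 404 (1990).

\bibitem{Ch} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, preprint (2020).

\bibitem{CFH} Q. Chu, N. Frantzikinakis, B. Host, \emph{Ergodic averages of commuting transformations with distinct degree polynomial iterates}, Proc. Lond. Math. Soc. 102 (2011).

\bibitem{DFKS} S. Donoso, A. Ferr\'e Moragues, A. Koutsogiannis, W. Sun, \emph{Decomposition of multicorrelation sequences and joint ergodicity}, Ergodic Theory Dynam. Systems 44 (2024).

\bibitem{F1} N. Frantzikinakis, \emph{Multiple ergodic averages for three polynomials and applications}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{F2} N. Frantzikinakis, \emph{A multidimensional Szemer\'edi theorem for Hardy sequences of different growth}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{FrK} N. Frantzikinakis, B. Kra, \emph{Polynomial averages converge to the product of integrals}, Israel J. Math. 148 (2005).

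\bibitem{FKu} N. Frantzikinakis, B. Kuca, \emph{Joint ergodicity for commuting transformations and applications to multiple recurrence}, Invent. Math. 239 (2025).

\bibitem{GT} B. Green, T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012).

\bibitem{Gr} J. Griesmer, \emph{Ergodic averages, correlation sequences, and sumsets}, Ph.D. thesis, Ohio State University (2009).

\bibitem{H} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009).

\bibitem{HK} B. Host, B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005).

\bibitem{J} M. Johnson, \emph{Convergence of polynomial ergodic averages of several variables for some commuting transformations}, Illinois J. Math. 53 (2009).

\bibitem{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan, J. Wright, \emph{The multilinear circle method and a question of Bergelson}, arXiv:2411.09478.

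\bibitem{KMT} B. Krause, M. Mirek, T. Tao, \emph{Pointwise ergodic theorems for non-conventional bilinear polynomial averages}, Ann. of Math. 195 (2022).

\bibitem{L} A. Leibman, \emph{Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem{OAI} OpenAI, \emph{Pointwise multiple ergodic averages for mixing transformations}, preprint (2026), \url{github.com/openai/math}.

\bibitem{Pel} S. Peluse, \emph{Bounds for sets without polynomial progressions}, Forum Math. Pi 8 (2020).

\bibitem{Song} H. Song, \emph{Pointwise ergodic theorems on nilpotent groups of arbitrary step}, arXiv:2612.34171.

\bibitem{TZ} T. Tao, T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016).

\bibitem{W} M. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. 175 (2012).

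\bibitem{Wan} D. Wan, \emph{A $p$-adic lifting lemma and its applications to permutation polynomials}, in: Finite Fields, Coding Theory, and Advances in Communications and Computing, Dekker (1993).

\end{thebibliography}
\end{document}
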